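# Linear Programs Cannot Beat 3/2 for the Maximum Leaf Spanning Arborescence Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maximum Leaf Spanning Arborescence problem (MLSA) asks for a spanning arborescence of a rooted digraph with as many leaves as possible. On acyclic digraphs (dags), it reduces to a set packing problem, and Neuwohner obtained a 4/3-approximation by local search. For general digraphs, the best published constant is 92.

We show that no small linear program can carry the guarantee for dags over to general digraphs. For every ε > 0 there is γ > 0 such that linear programs with $2^{|V|^\gamma}$ inequalities cannot approximate the MLSA within 3/2 − ε. Likewise, $|V|^\gamma$ levels of the Sherali–Adams hierarchy leave an integrality gap of 3/2 − ε. Both bounds are unconditional, and they hold for digraphs whose in-degrees, out-degrees and directed pathwidth are at most 2. In contrast, a constant number of levels has gap at most 4/3 on all dags. The lower bounds rest on a reduction in which reachability from the root forces many vertices to behave like a single Boolean variable.

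## 1 Introduction

Let $G=(V,E)$ be a digraph with a root $r$ from which every vertex is reachable. A *spanning $r$-arborescence* is a spanning subgraph in which every vertex can be reached from $r$, no arc enters $r$, and exactly one arc enters each other vertex. Its *leaves* are its vertices of out-degree zero.

**Definition 1 (MLSA).**

- **Input:** A rooted digraph $(G,r)$ as above.
- **Task:** Compute a spanning $r$-arborescence with the largest number $\mathrm{OPT}(G)$ of leaves.

On dags, the problem is APX-hard [12]. Fernandes and Lintzmayer [8] gave a 7/5-approximation through a reduction to set packing, and Neuwohner [11] improved the guarantee to 4/3. Her hereditary set packing problem is equivalent to complementary set cover, for which a ratio of 240/193 is known [1]. On undirected graphs, the long-standing factor 2 [13] was recently lowered to slightly below 3/2 by Zhang and Zhang [16], whose main tool is a linear program. For general digraphs, the best published constant is the factor 92 of Daligault and Thomassé [6].

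This raises the question of whether directed cycles really make the problem harder. Fernandes and Lintzmayer [7] asked, more cautiously, whether their approach for dags extends to bounded directed treewidth. In this paper, we prove that for linear programming, cycles make the problem strictly harder, even at directed pathwidth 2. We use the description of directed pathwidth by vertex separation: it is at most $w$ if the vertices can be ordered so that each initial segment contains at most $w$ vertices with an out-neighbor outside the segment. Dags have directed pathwidth 0.

A lower bound on the size of linear programs needs a family of objectives, because a single objective is bounded optimally by a single inequality. For vertex cover and independent set, one can fix a graph and use its induced subgraphs, as in the work of Bazzi, Fiorini, Pokutta and Svensson [2]. We use the analogous notion. Call $L\subseteq V$ *feasible* if some spanning $r$-arborescence has all vertices of $L$ among its leaves.

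**Definition 2 (restriction, relaxation).** A rooted digraph $H$ with $V(H)\subseteq V(G)$ is a *restriction* of $G$ if the feasible sets of $H$ are exactly the feasible sets of $G$ contained in $V(H)$.

An *LP relaxation* of $G$ is a polytope $P$, in variables $(y_v)_{v\in V}$ and any number of further variables, whose projection to $y$ contains the indicator vector of the leaf set of every spanning $r$-arborescence. Its *size* is its number of inequalities. Its *ratio* on a restriction $H$ is
$$\frac{\max_P \sum_{v\in V(H)}y_v}{\mathrm{OPT}(H)}.$$

Thus we only test a relaxation on objectives that are themselves ordinary, unweighted instances of the MLSA.

**Theorem 3.** For every ε > 0, there are γ > 0 and infinitely many rooted digraphs $G$ such that every LP relaxation of $G$ of size at most $2^{|V(G)|^\gamma}$ has ratio at least 3/2 − ε on some restriction $H$ of $G$. In both $G$ and $H$, all in-degrees, all out-degrees and the directed pathwidth are at most 2.

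Our second result concerns a single instance with its usual objective. Consider the following relaxation, in which $z$ ranges over the arborescence polytope:
$$
\begin{aligned}
\max\ \sum_{v\in V} y_v\quad\text{s.t.}\quad
& z(\delta^-(r))=0,\quad z(\delta^-(v))=1 && (v\ne r),\\
& z(\delta^-(X))\ge 1 && (\emptyset\ne X\subseteq V\setminus\{r\}),\\
& y_u+z_{uv}\le 1 && ((u,v)\in E),\\
& 0\le y,z\le 1.
\end{aligned}\tag{1}
$$
A solution of *level $t$* of the Sherali–Adams hierarchy is a linear functional $\tilde{\mathbb E}$ on multilinear polynomials of degree at most $t+1$ in $y,z$. It must satisfy $\tilde{\mathbb E}[1]=1$ and $\tilde{\mathbb E}[Jg]\ge0$ for every constraint $g\ge0$ of (1) and every product $J$ of at most $t$ variables or complemented variables. Here equations count as two inequalities, and products are reduced by $a^2=a$. Let $\mathrm{SA}_t(G)$ be the maximum of $\tilde{\mathbb E}[\sum_v y_v]$.

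**Theorem 4.** For every ε > 0, there are γ > 0 and infinitely many rooted digraphs $G$, with in-degrees, out-degrees and directed pathwidth at most 2, such that
$$\mathrm{SA}_{t}(G)\ge(3/2-\varepsilon)\cdot\mathrm{OPT}(G)\qquad\text{for } t=\lfloor |V(G)|^\gamma\rfloor .$$

**Theorem 5.** Every rooted dag $G$ satisfies $\mathrm{SA}_{100}(G)\le\frac43\cdot\mathrm{OPT}(G)$.

Theorem 5 follows from the charging argument in [11]. It shows that the hierarchy captures that local search analysis, and Theorem 4 shows that no analysis captured in this way extends to general digraphs with a ratio below 3/2. We are not aware of earlier lower bounds of this kind for the MLSA.

These results fall short of determining the approximability of the problem. They do not improve the factor 92, and they do not exclude a ratio below 3/2 by semidefinite programming or other methods.

Our starting points are the Max Cut lower bounds of Charikar, Makarychev and Makarychev [5] and of Kothari, Meka and Raghavendra [10]. The latter builds on Chan, Lee, Raghavendra and Steurer [4]. Transferring such bounds through local reductions is an established technique [2, 3, 15]. The obstacle for the MLSA is the absence of weights: turning a leaf into an internal vertex costs only one leaf, so local gadgets cannot keep many copies of a variable consistent. We enforce consistency by reachability instead.

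Section 2 introduces the digraphs that achieve this. Section 3 constructs them from instances of Max Cut. Section 4 proves Theorems 3 and 4, and Section 5 proves Theorem 5.

## 2 Boolean Variables from Reachability

Consider Boolean variables $1,\dots,N$ with values in $\{\pm1\}$. A *literal* is a pair $(j,\sigma)$ with $\sigma\in\{\pm1\}$. It is *true* under an assignment $\xi$ if $\xi_j=\sigma$. A *chain* is a sequence of $\ell$ literals whose variables are strictly increasing.

### 2.1 Ladder Digraphs

**Definition 6 (ladder digraph).** Let $\mathcal C$ be a multiset of chains. The digraph $G(\mathcal C)$ has the following parts.

(a) The *spine* consists of the vertices $c_0=r,c_1,\dots,c_N$, one vertex $h_C$ for each $C\in\mathcal C$, and a vertex $h_*$. A directed path starts at $c_N$, visits all the $h_C$, and ends at $h_*$.

(b) For each literal $(j,\sigma)$, there is a directed path from $c_{j-1}$ to $c_j$, whose inner vertices form the *lane* of the literal. The lane contains one *link* $(C,i)$ for every chain $C\in\mathcal C$ whose $i$-th literal is $(j,\sigma)$, in any order, followed by one *end vertex*. We write $s(u)$ for the successor of a link $u$ on its lane.

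(c) The *guard* of the link $u=(C,i)$ is $g(u)=(C,i+1)$ if $i<\ell$, and $g(u)=h_C$ if $i=\ell$. For each link $u$, there is a *side arc* $(g(u),s(u))$.

Order the vertices as follows: $c_0$, the two lanes of variable 1 one after the other, $c_1$, the two lanes of variable 2, and so on, finishing with the path from $c_N$ to $h_*$. All side arcs point backwards in this order. In particular, if $u$ is on a lane of variable $j$, then $g(u)$ comes after $c_j$.

The order shows that the directed pathwidth is at most 2. All in-degrees and out-degrees are at most 2 by construction.

**Lemma 7.** A vertex set $L$ is feasible in $G(\mathcal C)$ if and only if

(i) $L$ contains no spine vertex other than $h_*$,

(ii) for each variable, one of its two lanes is disjoint from $L$, and

(iii) $L$ does not contain both a link and its guard.

*Proof.* Let $L$ be a set of leaves of a spanning $r$-arborescence $T$. Every path from $r$ to a vertex that comes after a spine vertex passes through that spine vertex. This proves (i).

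It also shows that the path in $T$ from $r$ to $c_j$ has no vertex after $c_j$. Hence this path uses no side arc into a lane of variable $j$, and so it traverses one of these lanes completely. This proves (ii). Finally, $u$ and $g(u)$ are the only in-neighbors of $s(u)$, which proves (iii).

Conversely, assume (i)–(iii). For each variable, select a lane disjoint from $L$. The selected lanes and the spine form a path from $r$ to $h_*$, which we call the *main path*. We include all of its arcs. On each remaining lane of variable $j$, we give the first vertex the parent $c_{j-1}$. For each link $u$ on that lane, we give $s(u)$ the parent $u$ if $u\notin L$, and the parent $g(u)$ otherwise.

No vertex of $L$ becomes a parent. Moreover, the parent of a vertex off the main path lies on the main path, earlier on the same lane, or on a lane of a larger variable. Following parents therefore leads to the main path, and we have constructed a spanning $r$-arborescence. ∎

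**Corollary 8.** If $\mathcal C'\subseteq\mathcal C$, then $G(\mathcal C')$ is a restriction of $G(\mathcal C)$.

*Proof.* For subsets of $V(G(\mathcal C'))$, conditions (i)–(iii) are the same in both digraphs. ∎

### 2.2 Bounding the Optimum

For a chain $C$ and an assignment $\xi$, let $\alpha_C(\xi)$ be the largest number of false literals of $C$ that can be chosen without choosing two consecutive ones.

**Lemma 9.** We have $\mathrm{OPT}(G(\mathcal C))\le 2N+1+\max_\xi\sum_{C\in\mathcal C}\alpha_C(\xi)$.

*Proof.* Let $L$ be feasible. By Lemma 7(ii), there is an assignment $\xi$ such that the lanes of all true literals avoid $L$. By (iii), $L$ contains at most $\alpha_C(\xi)$ links of the chain $C$. By (i), its remaining elements are end vertices or $h_*$. ∎

**Proposition 10.** If the truth values of the literals of $C$ are independent and uniform, then $\mathbb E[\alpha_C]\le \ell/3+1$.

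*Proof.* A maximal run of $k$ false literals contributes $\lceil k/2\rceil$ to $\alpha_C$. So $\alpha_C$ counts the positions $i$ for which the run of false literals starting at $i$ has odd length.

For a fixed $i$, the probability that this run has odd length and is ended by a true literal is at most $\sum_{k\text{ odd}}2^{-k-1}=1/3$. The probability that it reaches the end of the chain is $2^{-(\ell-i+1)}$. Summing over $i$ proves the claim. ∎

### 2.3 Arborescences that Depend Locally on an Assignment

Given $\xi$, call a vertex *free* if it lies on the lane of a false literal. Let $L(\xi)$ consist of $h_*$, the free end vertices, and the free links whose guards are not free. This set satisfies (i)–(iii).

Let $T(\xi)$ be the arborescence from the proof of Lemma 7, with the lanes of the true literals selected. Its leaf set is exactly $L(\xi)$, since every other vertex has a child on its lane or on the main path.

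We write $y_v(\xi)$ and $z_e(\xi)$ for the indicators of $v\in L(\xi)$ and $e\in T(\xi)$. Each of these functions depends on at most two coordinates of $\xi$. Let $\lambda_C(\xi)$ be the number of links of $C$ in $L(\xi)$. If $\ell$ is even and the literals of $C$ alternate between true and false, then $\lambda_C(\xi)=\ell/2$.

The factor 3/2 will be the ratio between this value $\ell/2$ and the value $\ell/3$ of Proposition 10.

**Lemma 11.** For each constraint $g\ge0$ of (1) on $G(\mathcal C)$, the function $g(y(\xi),z(\xi))$ is a sum of nonnegative functions that each depend on at most four coordinates of $\xi$.

*Proof.* The equations hold identically. All other constraints, apart from the cut constraints, involve at most two variables.

For a nonempty set $X\subseteq V\setminus\{r\}$, it suffices to find at most two arcs in $\delta^-(X)$ such that every $T(\xi)$ contains one of them. Indeed, the sum of their indicators minus 1 is then nonnegative, and all other terms of $z(\delta^-(X))-1$ are single indicators.

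Suppose that $X$ meets the spine, and consider its first spine vertex. If this vertex comes after $c_N$, we take its only entering arc. Otherwise, it is some $c_j$, and $c_{j-1}\notin X$. Each of the two paths from $c_{j-1}$ to $c_j$ through a lane then has an arc entering $X$. We take one such arc from each path. One of the two paths is contained in $T(\xi)$.

Now suppose that $X$ avoids the spine. Let $j$ be the largest variable with a lane meeting $X$, and let $v$ be the first vertex of $X$ on that lane. No in-neighbor of $v$ lies in $X$, so we can take the arcs entering $v$. There are at most two. ∎

## 3 From Max Cut to Ladder Digraphs

An instance of Max Cut is a graph $F$ on $[n]$ with nonnegative edge weights summing to 1. For $x\in\{\pm1\}^n$, let $\mathrm{cut}_F(x)$ be the weight of the edges $\{u,v\}$ with $x_u\ne x_v$. Its maximum $\mathrm{mc}(F)$ is at least 1/2.

A *$k$-local distribution* assigns to each $S\subseteq[n]$ with $|S|\le k$ a probability distribution on $\{\pm1\}^S$, in such a way that these distributions agree on common coordinates. It defines a linear functional $\tilde{\mathbb E}$ on sums of functions of at most $k$ coordinates. We have $\tilde{\mathbb E}[f]\ge0$ whenever $f$ is nonnegative and depends on at most $k$ coordinates.

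We use the $N=\ell n$ variables $(i,v)\in[\ell]\times[n]$, ordered lexicographically. A chain is *layered* if its $i$-th variable belongs to $\{i\}\times[n]$ for each $i$. There are $(2n)^\ell$ layered chains. We identify $x\in\{\pm1\}^n$ with the assignment $\xi_{(i,v)}=x_v$.

The goal of this section is the following lemma.

**Lemma 12.** For every $\varepsilon\in(0,1/2)$, there are integers $\ell,k\ge2$ and $\delta\in(0,1/10)$ with the following property. Let $n\ge4\ell$ and $R=(2n)^{\ell+1}$, and let $F$ be an instance on $[n]$ with $\mathrm{mc}(F)\le3/5$.

Then there is a multiset $\mathcal C$ of at least $R$ layered chains, each of multiplicity at most $R$, such that every $k$-local distribution with $\tilde{\mathbb E}[\mathrm{cut}_F]\ge1-\delta$ satisfies
$$\sum_{C\in\mathcal C}\tilde{\mathbb E}[\lambda_C]\ \ge\ (3/2-\varepsilon)\cdot\mathrm{OPT}(G(\mathcal C)).$$

We will choose the chains so that their literals alternate from the point of view of the local distribution, but look independent under every genuine assignment. Note that a genuine assignment may treat the $\ell$ layers differently.

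### 3.1 Removing Almost Bipartite Parts

For a weighted graph, let $e(\cdot)$ and $e(\cdot,\cdot)$ denote the edge weight inside a set and between two sets. Let $\mathrm{vol}$ denote total weighted degree. We need the following result.

**Theorem 13 (Trevisan [14]).** Let $c\in(0,1)$. If the random walk matrix of a weighted graph without isolated vertices has an eigenvalue at most $-1+c$, then there are disjoint vertex sets $S_1,S_2$ with nonempty union $S$ such that
$$2e(S_1)+2e(S_2)+e(S,\bar S)\le\sqrt{2c}\cdot\mathrm{vol}(S).$$

**Proposition 14.** If $\mathrm{mc}(F)\le3/5$, then $F$ has a subgraph $F'$ without isolated vertices, of total weight at least 1/3, whose random walk matrix has all eigenvalues in $[-1+1/800,\,1]$.

*Proof.* We ignore edges of weight zero and discard isolated vertices throughout. As long as the current graph has an eigenvalue below $-1+1/800$, we apply Theorem 13 with $c=1/800$ and delete $S$.

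The deleted edges have weight at least $\mathrm{vol}(S)/2$. Those that do not join $S_1$ to $S_2$ have weight at most $\mathrm{vol}(S)/20$. Thus at least 9/10 of the deleted weight lies between $S_1$ and $S_2$.

The union of all sets $S_1$ therefore defines a cut of $F$ containing at least 9/10 of the total deleted weight. So this total is at most $\frac{10}{9}\cdot\frac35=\frac23$. ∎

### 3.2 Sampling Chains by Signed Walks

*Proof of Lemma 12.* Choose an even integer $\ell\ge11/\varepsilon$ and a positive integer $\tau$ with $(1-1/1600)^\tau\le\ell^{-2}$. Set
$$k=\ell\tau+1\qquad\text{and}\qquad\delta=\frac1{3\ell^2\tau}.$$
Let $F'$ be given by Proposition 14. Denote its random walk matrix by $K$ and its degree-proportional stationary distribution by $\pi$.

A *signed walk* starts at a vertex with the sign $+1$ and performs $\tau$ steps. In each step, it stays in place with probability 1/2. Otherwise, it moves according to $K$ and flips its sign. If it starts at $v$ and ends at $w$ with sign $\sigma$, then for every real function $f$,
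$$\mathbb E[\sigma f(w)]=(Mf)(v),\qquad\text{where } M=\Big(\frac{I-K}{2}\Big)^{\tau}.$$
The operator $M$ is self-adjoint on $L^2(\pi)$, and its norm is at most $(1-1/1600)^\tau\le\ell^{-2}$.

To sample a layered chain, draw $v\sim\pi$ and run $\ell$ independent signed walks from $v$. If the $i$-th walk ends at $w_i$ with sign $\sigma_i$, the $i$-th literal is $\big((i,w_i),\,(-1)^i\sigma_i\big)$.

Let $p(C)$ be the probability of obtaining $C$. We let $\mathcal C$ contain $\lceil R\,p(C)\rceil$ copies of each layered chain $C$.

*The optimum is small.* Fix any assignment $\xi$, and let $f_i(w)=\xi_{(i,w)}$. Encode true and false by $+1$ and $-1$. Conditioned on $v$, the truth values of the literals are independent, and the $i$-th one has mean $(-1)^i(Mf_i)(v)$.

Their joint distribution is therefore within total variation distance $\frac12\sum_i|(Mf_i)(v)|$ of the uniform distribution. By the Cauchy–Schwarz inequality, the expectation of this bound over $v$ is at most $\frac12\ell\cdot\ell^{-2}$. Since $0\le\alpha_C\le\ell$, Proposition 10 gives
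$$\sum_C p(C)\,\alpha_C(\xi)\le\frac\ell3+\frac32.$$
Rounding up the multiplicities adds at most $(2n)^\ell$ chains. Hence Lemma 9 and $n\ge4\ell$ yield
$$\mathrm{OPT}(G(\mathcal C))\le R\Big(\frac\ell3+\frac32\Big)+\ell(2n)^\ell+2\ell n+1\le R\Big(\frac\ell3+2\Big).\tag{2}$$

*The local value is large.* Fix $v$ and the $\ell$ walks, and let $C$ be the resulting chain. For $x\in\{\pm1\}^n$, let $b(x)$ count the steps of these walks that move along an edge not cut by $x$.

If $b(x)=0$, then $\sigma_ix_{w_i}=x_v$ for all $i$. The $i$-th literal is then true exactly if $x_v=(-1)^i$, so the literals alternate. Consequently, for all $x$,
$$\lambda_C(x)\ge\frac\ell2\,\big(1-b(x)\big).$$
Both sides depend only on the at most $k$ visited vertices. So the inequality remains valid after applying $\tilde{\mathbb E}$.

By stationarity, each move uses an edge of $F'$ chosen with probability proportional to its weight. Since $F'$ has weight at least 1/3 and $\tilde{\mathbb E}[1-\mathrm{cut}_F]\le\delta$, the average of $\tilde{\mathbb E}[b]$ over all choices of the walks is at most $3\delta\ell\tau=1/\ell$. Using $\tilde{\mathbb E}[\lambda_C]\ge0$ for every $C$, we obtain
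$$\sum_{C\in\mathcal C}\tilde{\mathbb E}[\lambda_C]\ge R\cdot\frac{\ell-1}{2}.\tag{3}$$
The right-hand sides of (3) and (2) have the ratio
$$\frac{3(\ell-1)}{2(\ell+6)}=\frac32-\frac{21}{2(\ell+6)}\ge\frac32-\varepsilon. \qquad ∎$$

## 4 Lower Bounds

We may assume that ε < 1/2. Fix $\ell,k,\delta$ as in Lemma 12. All ladder digraphs in this section have between $n$ and $n^{O(\ell)}$ vertices.

### 4.1 Arbitrary Linear Programs

An LP relaxation of Max Cut on $[n]$ consists of a polytope, a point of it for each $x\in\{\pm1\}^n$, and a linear objective for each instance $F$. The objective must take the value $\mathrm{cut}_F(x)$ at the point of $x$. The *integrality gap* is the supremum over $F$ of the ratio between the LP optimum and $\mathrm{mc}(F)$.

**Theorem 15 (Kothari, Meka and Raghavendra [10]).** For every δ > 0, there is κ > 0 such that for infinitely many $n$, every LP relaxation of Max Cut on $[n]$ of size less than $2^{n^\kappa}$ has integrality gap at least 2 − δ.

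*Proof of Theorem 3.* Take a large $n$ as in Theorem 15. Let $G$ be the ladder digraph that contains $R$ copies of every layered chain. Suppose that $P$ is an LP relaxation of $G$ whose ratio is less than 3/2 − ε on every restriction of the form $G(\mathcal C)$. We use $P$ to construct a relaxation of Max Cut.

Its variables are the probabilities of a $k$-local distribution on $[n]$, together with the variables of $P$. We impose the constraints of a $k$-local distribution, the constraints of $P$, and the linear equations
$$y_v=\tilde{\mathbb E}[y_v(x)]\qquad(v\in V(G)).$$
The objective for $F$ is $\tilde{\mathbb E}[\mathrm{cut}_F]$. To a cut $x$, we assign the local distribution concentrated on $x$, together with a point of $P$ that projects to the indicator vector of $L(x)$. This defines a relaxation whose size exceeds that of $P$ by $n^{O(k+\ell)}$.

If $\mathrm{mc}(F)>3/5$, the ratio of this relaxation on $F$ is at most 5/3. Otherwise, let $\mathcal C$ be given by Lemma 12. By Corollary 8, $H=G(\mathcal C)$ is a restriction of $G$. A feasible point with objective value at least 1 − δ would satisfy
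$$\sum_{v\in V(H)}y_v\ \ge\ \sum_{C\in\mathcal C}\tilde{\mathbb E}[\lambda_C]\ \ge\ (3/2-\varepsilon)\cdot\mathrm{OPT}(H),$$
contrary to the assumption on $P$. So the ratio on $F$ is at most $(1-\delta)/\mathrm{mc}(F)\le2-2\delta$.

The integrality gap is thus less than 2 − δ. By Theorem 15, $P$ has size at least $2^{n^\kappa}-n^{O(k+\ell)}$. Since $|V(G)|\le n^{O(\ell)}$, this exceeds $2^{|V(G)|^\gamma}$ for a suitable γ > 0 and all large $n$. ∎

### 4.2 The Sherali–Adams Hierarchy

**Theorem 16 (Charikar, Makarychev and Makarychev [5]).** For every δ > 0, there is κ > 0 such that for infinitely many $n$, there are an instance $F$ on $[n]$ with $\mathrm{mc}(F)\le1/2+\delta$ and an $\lfloor n^\kappa\rfloor$-local distribution with $\tilde{\mathbb E}[\mathrm{cut}_F]\ge1-\delta$.

*Proof of Theorem 4.* Take $F$ and $\tilde{\mathbb E}$ from Theorem 16, with $n$ large. As δ < 1/10, Lemma 12 applies and provides a multiset $\mathcal C$. Let $G=G(\mathcal C)$, and let $t$ be any integer with $2t+4\le n^\kappa$.

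For a multilinear polynomial $q$ of degree at most $t+1$, define
$$\tilde{\mathbb E}'[q]=\tilde{\mathbb E}\big[q(y(x),z(x))\big].$$
This is well defined, because each monomial depends on at most $2t+2$ coordinates of $x$. It respects the rule $a^2=a$, because $y(x)$ and $z(x)$ are 0/1-valued.

Let $g\ge0$ be a constraint of (1), and let $J$ be a product of at most $t$ variables or complemented variables. By Lemma 11, substituting $(y(x),z(x))$ into $Jg$ gives a sum of nonnegative functions of at most $2t+4$ coordinates each. Hence $\tilde{\mathbb E}'[Jg]\ge0$, and $\tilde{\mathbb E}'$ is a solution of level $t$.

Its value is at least $\sum_{C\in\mathcal C}\tilde{\mathbb E}[\lambda_C]\ge(3/2-\varepsilon)\cdot\mathrm{OPT}(G)$. Finally, $|V(G)|\le n^{O(\ell)}$ allows us to take $t=\lfloor|V(G)|^\gamma\rfloor$ for a suitable γ > 0. ∎

## 5 A Gap of at Most 4/3 on DAGs

Let $G$ be a rooted dag. For a family of nonempty sets, let $w$ denote the sum of $|s|-1$ over its members $s$. We recall what we need from [11].

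Choose a maximal family of pairwise disjoint sets, each of size at least 4 and contained in some out-neighborhood. Let $U$ be its union, and put $R_u=\Gamma^+(u)\setminus U$. By maximality, $|R_u|\le3$ for all $u$.

Let $\mathcal S$ be the family of all subsets of size at least 2 of the sets $R_u$. Let $A\subseteq\mathcal S$ be the packing returned by the local search algorithm of [11]. Every packing of subsets of out-neighborhoods yields an arborescence whose number of leaves is at least one plus the weight of the packing [11, Section 2.1]. Hence
$$\mathrm{OPT}(G)\ge1+\tfrac34|U|+w(A).\tag{4}$$

The analysis in [11, Section 4] proves the following statement. It is phrased there for an optimum packing $B$, but only the disjointness of $B$ is used.

**Lemma 17 ([11]).** For every packing $B\subseteq\mathcal S$, the weight of each set in $B$ can be distributed among the sets of $A$ that it meets, so that each $a\in A$ receives at most $\frac43(|a|-1)$. The amount that $a$ receives is determined by the members of $B$ that meet $a$, together with the members of $B$ that meet a set of $A$ intersecting one of those.

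To apply this lemma to a Sherali–Adams solution, we consider decision trees that query the parents of vertices in an unknown spanning $r$-arborescence. A *parent monomial* is a product of variables $z_e$ whose arcs have distinct heads. A decision tree of depth $d$ expresses the function that it computes as a linear combination of parent monomials of degree at most $d$, with the outputs as coefficients.

**Proposition 18.** Let $\tilde{\mathbb E}$ be a solution of level $t$ on a dag. Then $\tilde{\mathbb E}$ induces a linear functional on the span of the functions computed by decision trees of depth at most $t$. This functional is nonnegative on every such tree with nonnegative outputs.

*Proof.* Parent monomials of degree at most $t$ have nonnegative values under $\tilde{\mathbb E}$. It remains to show that a linear combination of them that vanishes on all arborescences has value zero.

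Fix a default entering arc $e_v$ for each $v\ne r$. Replace $z_{e_v}$ by $1-\sum_{e\in\delta^-(v)\setminus\{e_v\}}z_e$ wherever it occurs. This does not change the function. By the lifted degree equations, it does not change the value under $\tilde{\mathbb E}$ either.

What remains is a combination of parent monomials without default arcs. In a dag, every choice of one entering arc per non-root vertex is an arborescence. These monomials are therefore linearly independent as functions, so all their coefficients vanish. ∎

*Proof of Theorem 5.* Let $\tilde{\mathbb E}$ be a solution of level 100. For an arborescence $T$, let $B_u$ be the set of children of $u$ in $R_u$. The sets $B_u$ of size at least 2 form a packing $B\subseteq\mathcal S$, and
$$w(B)=\sum_{u\in V}\Big(\sum_{v\in R_u}z_{uv}-1+\prod_{v\in R_u}(1-z_{uv})\Big).\tag{5}$$

Three parent queries determine the member of $B$ containing a given vertex, if there is one. The members of $B$ meeting a set $a\in A$ meet at most six other sets of $A$. So the amount that $a$ receives in Lemma 17 is computed by a decision tree of depth at most $7\cdot3\cdot3=63$. These amounts sum to $w(B)$, and Proposition 18 gives
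$$\tilde{\mathbb E}[w(B)]\le\tfrac43\,w(A).\tag{6}$$

Next, let $J$ be a product of at most two complemented variables. Multiplying the constraint $1-y_u-z_{uv}\ge0$ by $y_uz_{uv}J$ shows that $\tilde{\mathbb E}[y_uz_{uv}J]\le0$, so this value is zero. Applying this once for each $v\in R_u$, we get
$$\tilde{\mathbb E}[y_u]=\tilde{\mathbb E}\Big[y_u\prod_{v\in R_u}(1-z_{uv})\Big]\le\tilde{\mathbb E}\Big[\prod_{v\in R_u}(1-z_{uv})\Big].$$

By the degree equations, the arcs with heads outside $U$ have total value $|V|-1-|U|$. Together with (5), (6) and (4), this yields
$$\tilde{\mathbb E}\Big[\sum_u y_u\Big]\le1+|U|+\tilde{\mathbb E}[w(B)]\le1+|U|+\tfrac43w(A)\le\tfrac43\cdot\mathrm{OPT}(G). \qquad ∎$$

## 6 Conclusion

We have shown that linear programs of size $2^{|V|^\gamma}$ cannot approximate the MLSA within 3/2 − ε, already for degrees and directed pathwidth at most 2. For the Sherali–Adams hierarchy, this separates general digraphs from dags, where a constant number of levels achieves 4/3. The cause is the reachability condition. In a dag, it only asks for a parent of each vertex. In a ladder digraph, it forces an entire lane to be internal.

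Two questions remain open. First, does a linear program attain the ratio 3/2 + ε on all digraphs? Second, can semidefinite programming go below 3/2? It is a natural candidate, since it easily distinguishes the Max Cut instances on which our lower bounds are built from almost bipartite graphs [9].
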